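\documentclass[11pt]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\left\langle}
\newcommand{\ra}{\right\rangle}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{On the ideal glass transition of the hierarchical random energy model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hierarchical random energy model of Castellana, Decelle, Franz, M\'ezard and Parisi is a spin glass whose interactions weaken with distance, at a rate set by an exponent $\sigma$. Series expansions and simulations indicate that its entropy vanishes at a positive temperature, although the model is not of mean-field type. We prove this for every $\sigma \in (0,1)$, and show that throughout the zero-entropy phase the Gibbs weights have the same limit as in Derrida's model. We also find that the nature of the transition changes at $\sigma = 1/2$. Below this value the entropy vanishes linearly and the specific heat jumps. Above it the entropy vanishes faster than linearly, with an exponent that diverges as $\sigma$ approaches $1$.
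\end{abstract}

\maketitle

\section{Introduction}

\subsection{Informal summary of the main results}

We fix $\sigma > 0$, and for each integer $k \ge 0$ we consider configurations $x \in \Omega_k := \{-1,1\}^{2^k}$. For $0 \le j \le k$, we split $\{1,\ldots,2^k\}$ into $2^{k-j}$ consecutive intervals of length $2^j$. These are the \emph{blocks of level $j$}, and their collection is denoted by $\mathcal B_{j,k}$. For every block $B$ and every $y \in \{-1,1\}^B$, let $g_B(y)$ be a standard Gaussian random variable, all of these being independent. Writing $x_B$ for the restriction of $x$ to $B$, we set
\begin{equation}\label{e.H}
H_k(x) := \sum_{j=0}^k b_j \sum_{B \in \mathcal B_{j,k}} g_B(x_B), \qquad b_j := 2^{(1-\sigma)j/2}.
\end{equation}
Thus $H_k$ is obtained by coupling two independent copies of $H_{k-1}$ through a random energy model of variance $2^{(1-\sigma)k}$. This is the \emph{hierarchical random energy model}, introduced in \cite{CDFMP}.

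In Derrida's random energy model \cite{Der}, the entropy per spin reaches zero at a positive temperature, below which a few configurations carry almost all of the Gibbs measure. This is the simplest example of an ideal glass transition, the mechanism on which the random first-order theory of glasses rests \cite{KTW}. The model \eqref{e.H} was proposed in order to test whether this mechanism survives outside of mean-field theory. The coupling between its two halves has a variance that is negligible compared with the volume, and the free energy receives a contribution from every finite scale. On the basis of a small-coupling expansion and of numerical computations, the authors of \cite{CDFMP} predicted that the transition does survive.

We prove this prediction for all $\sigma \in (0,1)$, which is the range in which the coupling grows with the size of the blocks. We also show that the analogy with Derrida's model has a limit. The low-temperature phase is the same for all such $\sigma$, but the jump of the specific heat that is characteristic of the mean-field transition is present for $\sigma < 1/2$ and absent for $\sigma > 1/2$.

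We have no formula for the free energy or for the critical temperature, so the usual comparison of first and second moments is not available. We instead regard the free energy as a function of the coupling strengths at all levels. Its derivative in the $j$-th strength gives the probability that two replicas agree on a block of level $j$. The main estimate states that this probability varies little from one level to the next. It allows us to deduce the probability that two replicas coincide entirely from the limit free energy alone.

\subsection{Precise statement of the main results}

For $\beta \ge 0$, let $Z_k(\beta) := \sum_{x \in \Omega_k} e^{\beta H_k(x)}$, and let $\mu_k(x) := e^{\beta H_k(x)}/Z_k(\beta)$ be the Gibbs measure. We write $\Ent(\mu) := -\sum_x \mu(x) \log \mu(x)$ and $S_k(\beta) := \E \Ent(\mu_k)$. As we will see in Section~\ref{s.reg}, the limits
\[
f(\beta) := \lim_{k \to \infty} 2^{-k}\, \E \log Z_k(\beta), \qquad s(\beta) := \lim_{k \to \infty} 2^{-k} S_k(\beta)
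\]
exist, and the entropy $s = f - \beta f'$ is continuous and non-increasing. For $\zeta \in (0,1)$, we denote by $\mathrm{PD}(\zeta)$ the law of the points of a Poisson process of intensity $u^{-1-\zeta}\,\mathrm du$ on $(0,\infty)$, listed in decreasing order and divided by their sum.

\begin{theorem}[Ideal glass transition]\label{t.main}
For every $\sigma \in (0,1)$, there exists $\beta_c \in (0,\infty)$ with the following properties.
\begin{enumerate}
\item We have $s(\beta) > 0$ for $\beta < \beta_c$, and $s(\beta) = 0$ for $\beta \ge \beta_c$.
\item For every $\beta > 0$,
\[
\lim_{k \to \infty} \E \sum_{x \in \Omega_k} \mu_k(x)^2 = \max\left(1 - \frac{\beta_c}{\beta},\, 0\right).
\]
\item For every $\beta > \beta_c$, the weights $(\mu_k(x))_{x \in \Omega_k}$, listed in decreasing order, converge in law to $\mathrm{PD}(\beta_c/\beta)$ in the sense of finite-dimensional distributions.
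\end{enumerate}
\end{theorem}

In particular, the entropy vanishes and the measure starts to condense at one and the same temperature. Taking ratios of weights in part (3), we also see that the gaps between the largest values of $H_k$ converge to those of a Poisson process of intensity $e^{-\beta_c u}\,\mathrm du$.

Our second result describes how the entropy approaches zero. Recall that the specific heat is $-\beta s'(\beta)$.

\begin{theorem}[Critical behavior]\label{t.crit}
\leavevmode
\begin{enumerate}
\item If $\sigma \in (0,1/2)$, then the restriction of $s$ to $(0,\beta_c]$ is infinitely differentiable, including at the endpoint $\beta_c$, and $s'(\beta_c-) < 0$. Moreover, as $k \to \infty$,
\begin{equation}\label{e.fss}
S_k(\beta_c) = \frac{\beta_c^2}{2(2^\sigma - 1)}\, 2^{(1-\sigma)k} + o(1).
\end{equation}
\item If $\sigma \in [1/2,1)$, then for every $\eps > 0$ and all sufficiently small $\delta > 0$,
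\begin{equation}\label{e.round}
\delta^{\frac{1+\sigma}{1-\sigma} + \eps} \le s(\beta_c - \delta) \le \delta^{\frac{\sigma}{1-\sigma} - \eps}.
\end{equation}
\end{enumerate}
\end{theorem}

For $\sigma > 1/2$, the entropy is therefore differentiable at $\beta_c$ with derivative zero. The transition remains of finite order, but this order diverges as $\sigma \to 1$. Beyond that value the transition disappears.

\begin{proposition}[No transition for fast decay]\label{p.none}
If $\sigma > 1$, then $s(\beta) > 0$ for every $\beta \ge 0$.
\end{proposition}

Some questions are left open. We do not treat $\sigma = 1$, and we do not determine the exact exponent in \eqref{e.round}; in particular, we do not know whether the specific heat jumps at $\sigma = 1/2$. It is also argued in \cite{CDFMP} that the high-temperature branch of the free energy is not analytic at $\beta_c$. We do not prove this, but Theorem~\ref{t.crit} shows that for $\sigma < 1/2$, such a singularity cannot make any derivative diverge.

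\subsection{Related works}

The limit of the Gibbs weights in Derrida's model was described by Ruelle \cite{Rue}. Its generalizations in \cite{BoKu, BK} involve finitely many groups of spins, each of macroscopic size, and their free energies can be computed explicitly. In \eqref{e.H}, by contrast, the blocks of macroscopic size do not contribute to the limit free energy. A one-dimensional chain of random energy models with finite interaction range was studied in \cite{FPR}.

The hierarchical geometry goes back to Dyson \cite{Dys}. Rigorous bounds on the free energy of hierarchical models with pair interactions were obtained in \cite{CBG}. To our knowledge, the evidence for a transition in \eqref{e.H} has so far been perturbative and numerical \cite{CDFMP}. The closest rigorous results we know of are in the recent preprints \cite{LR1, LR2}, which establish a phase transition and replica symmetry breaking for hierarchical and one-dimensional spin glasses with long-range pair interactions. The argument of \cite{LR2} also uses concavity in the coupling strengths and compares a window with the whole system. The entropy crisis is a different phenomenon: the proof of Proposition~\ref{p.none} shows that it cannot occur when the energy of a single spin flip has bounded variance.

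Several of our tools come from the theory of mean-field spin glasses. Semi-concavity of an enriched free energy is used by Chen and Mourrat \cite{CM} to identify overlaps with derivatives of its limit, and we proceed in the same way in Proposition~\ref{p.reg}. Lemma~\ref{l.shift} is a finite-volume analogue of the invariance property in Panchenko's proof of ultrametricity \cite{Pan1}. Proposition~\ref{p.sync} can be seen as a quantitative form, for this model, of his synchronization mechanism \cite{Pan2}. The Poisson--Dirichlet limit is obtained through the Ghirlanda--Guerra identities \cite{GG}. Finally, the inequality \eqref{e.DR} below is reminiscent of the recursion of Derrida and Retaux \cite{DR}.

\subsection{Outline of the paper}

Section~\ref{s.reg} introduces the enriched free energy and shows that its limit is differentiable. Section~\ref{s.sync} compares overlaps at consecutive levels, and Section~\ref{s.glass} deduces Theorem~\ref{t.main} from this comparison. That section also contains the proofs of the lower bound in \eqref{e.round} and of Proposition~\ref{p.none}. In Section~\ref{s.balance}, we compute how much entropy each level consumes and prove part (1) of Theorem~\ref{t.crit}. The upper bound in \eqref{e.round} is shown in Section~\ref{s.round}.

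\section{Regularity of the enriched free energy}\label{s.reg}

In this section, we let the coupling strengths vary freely and relate the derivatives of the free energy to overlaps. Let $\cA$ be the space of real sequences $a = (a_j)_{j \ge 0}$ such that $\|a\|^2 := \sum_j 2^{-j} a_j^2$ is finite. For $a \in \cA$, we set
\[
U_k^a(x) := \sum_{j=0}^k a_j \sum_{B \in \mathcal B_{j,k}} g_B(x_B), \qquad F_k(a) := 2^{-k}\, \E \log \sum_{x \in \Omega_k} e^{U_k^a(x)}.
\]
The original model corresponds to $a = \beta b$. We keep the notation $\mu_k$ and $S_k$ for the Gibbs measure and its mean entropy. We write $\la \cdot \ra$ for the average over independent samples $X, X^1, X^2, \ldots$ from $\mu_k$, and we set
\[
I := -\log \mu_k(X), \qquad W_B := \mu_k\big(\{x : x_B = X_B\}\big), \qquad Y_{j,k} := \E \la W_B \ra \quad (B \in \mathcal B_{j,k}).
\]
By symmetry, $Y_{j,k}$ does not depend on the choice of $B$. It is the probability that $X^1_B = X^2_B$, so it is non-increasing in $j$. Note also that $S_k = \E\la I \ra$ and $Y_{k,k} = \E \la e^{-I} \ra = \E \sum_x \mu_k(x)^2$. Gaussian integration by parts gives, for $B \in \mathcal B_{j,k}$,
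\begin{equation}\label{e.ibp}
\E \la g_B(X_B) \ra = a_j (1 - Y_{j,k}), \qquad \text{and thus} \qquad \partial_{a_j} F_k(a) = 2^{-j} a_j (1 - Y_{j,k}).
\end{equation}

Let $g$ denote the vector of all the Gaussian variables. Each $z \in \Omega_k$ acts on pairs $(g,x)$ by replacing $x$ with the coordinatewise product $zx$, and $g_B(y)$ with $g_B(z_B y)$. We call a function $\varphi(g,x)$ \emph{invariant} if it is unchanged by this action. The next lemma is a direct application of concentration for uniformly log-concave measures, and we make no claim of novelty for it.

\begin{lemma}[Concentration]\label{l.conc}
Let $\varphi$ be invariant, and $L$-Lipschitz in $g$ for each $x$. Then $\xi := \varphi(g,X) - \E \la \varphi(g,X) \ra$ satisfies $\E \la e^{\lambda \xi} \ra \le e^{\lambda^2 L^2/2}$ for all $\lambda \in \R$. In particular, $\E \la \xi^2 \ra \le L^2$.
\end{lemma}

\begin{proof}
Under $\E \la \cdot \ra$ and conditionally on $X = x$, the density of $g$ is proportional to
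\[
\exp\Big( -\frac{|g|^2}{2} + U_k^a(x) - \log \sum_y e^{U_k^a(y)} \Big).
\]
The second term in the exponent is linear in $g$, and the third is concave. By the Bakry--\'Emery criterion and Herbst's argument \cite[Corollary~5.7.2 and Proposition~5.4.1]{BGL}, a centered $L$-Lipschitz function under such a measure satisfies the announced bound. The action preserves the law of $(g,X)$ and is transitive on $\Omega_k$, so the conditional mean of $\varphi$ does not depend on $x$.
\end{proof}

The function $U_k^a(x)$ is $2^{k/2}\|a\|$-Lipschitz in $g$, so $I$ is Lipschitz with twice this constant. Since $I \ge 0$, for $\lambda \in [0,1]$ we get $Y_{k,k} \le \E \la e^{-\lambda I} \ra \le \exp(-\lambda S_k + 2^{k+1}\lambda^2 \|a\|^2)$. As $S_k \le 2^k$, we may take $\lambda = S_k/(2^{k+2}(1+\|a\|^2))$, and obtain
\begin{equation}\label{e.YS}
Y_{k,k} \le \exp\left( - \frac{S_k^2}{2^{k+3}(1 + \|a\|^2)} \right).
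\end{equation}

\begin{proposition}[Differentiability of the limit]\label{p.reg}
The functions $F_k$ converge pointwise on $\cA$ to a convex function $F$. For all $a,h \in \cA$, the directional derivative $\partial_h F(a)$ exists, is the limit of $\partial_h F_k(a)$, and is continuous in $a$. Moreover,
\begin{equation}\label{e.semi}
0 \le F(a+h) - F(a) - \partial_h F(a) \le \tfrac12 \|h\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Applying Jensen's inequality to the term of level $k$, once for the Gibbs average and once for the expectation, gives $0 \le F_k(a) - F_{k-1}(a) \le 2^{-k-1} a_k^2$. Hence $F_k$ converges. The second derivative $\partial_h^2 F_k(a)$ is $2^{-k}$ times the expected Gibbs variance of $U_k^h(X)$, which is at most the variance under $\E \la \cdot \ra$. By Lemma~\ref{l.conc},
\[
0 \le \partial_h^2 F_k(a) \le \|h\|^2 .
\]
So $F_k$ satisfies \eqref{e.semi}, and $\partial_h F_k(a)$ is within $|u| \|h\|^2/2$ of $u^{-1}(F_k(a+uh) - F_k(a))$ for every $u \ne 0$. Letting $k \to \infty$ and then $u \to 0$ yields the convergence of the derivatives, together with \eqref{e.semi}. The bound on the Hessian also gives $|\partial_h F_k(a) - \partial_h F_k(a')| \le \|h\| \|a - a'\|$, and this passes to the limit.
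\end{proof}

Taking $a = \beta b$ and $h = b$, we see that $f$ is convex and continuously differentiable, and that $2^{-k} S_k$ converges to $s = f - \beta f'$. The function $s$ is continuous, non-negative and non-increasing, with $s(0) = \log 2$. By \eqref{e.ibp}, for $a = \beta b$ with $\beta > 0$ the limit $Y_j(\beta) := \lim_{k \to \infty} Y_{j,k}$ exists, is continuous in $\beta$, and satisfies
\begin{equation}\label{e.Yj}
(\partial_{a_j} F)(\beta b) = 2^{-j} b_j \, \beta \big(1 - Y_j(\beta)\big).
\end{equation}

\section{Synchronization of the levels}\label{s.sync}

We now show that two replicas that agree on a large block are very likely to agree on its parent block as well.

\begin{proposition}[Synchronization]\label{p.sync}
For every $\eta \in (0,1/2)$, there exists $C < \infty$ such that for all $0 \le j < k$ and all $a \in \cA$ with $0 < a_j \le a_{j+1}$,
\[
0 \le \sqrt{Y_{j,k}} - \sqrt{Y_{j+1,k}} \le C a_j^{-1/2 + \eta}.
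\]
\end{proposition}

The idea is as follows. For a block $B$ of level $j$, the probability that $W_B \le e^{-u}$ is roughly $e^{-u Y_{j,k}}$. The conditional weight of one block given its sibling has a similar tail, but with the exponent of the parent. Conditioning can only make small weights rarer, so the exponent of the parent cannot be much smaller than that of the child. We make this precise with two lemmas.

\begin{lemma}[Shifting one energy]\label{l.shift}
Let $B \in \mathcal B_{j,k}$ with $a_j > 0$, and let $\xi_B := g_B(X_B) - a_j(1 - Y_{j,k})$. For $u \in \R$, let $\tau_u$ be the transformation of $(g,X)$ that adds $u/a_j$ to the single coordinate $g_B(X_B)$. For every measurable $\Phi \ge 0$,
\[
\E \la \Phi \ra = e^{u Y_{j,k}}\, \E \la \frac{\Phi \circ \tau_u}{1 + (e^u - 1) W_B} \exp\left( -\frac{u \xi_B}{a_j} - \frac{u^2}{2 a_j^2} \right) \ra .
\]
\end{lemma}

\begin{proof}
For each value of $X$, the map $\tau_u$ is a translation of $g$. The joint density of $(g,X)$ is the Gaussian density times $\mu_k(X)$. Under $\tau_u$, the first factor is multiplied by $\exp(-u g_B(X_B)/a_j - u^2/(2a_j^2))$, and the second by $e^u/(1 + (e^u-1)W_B)$. The identity follows by a change of variables.
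\end{proof}

\begin{lemma}\label{l.tilt}
Let $0 \le \Phi \le 1$ satisfy $\E \la \Phi \ra = e^{-z^2/2}$ with $z \ge 0$. For every block $B$ and $\lambda \in \R$,
\[
\E \la \Phi\, e^{\lambda \xi_B - \lambda^2/2} \ra \ge e^{-(z + |\lambda|)^2/2}.
\]
\end{lemma}

\begin{proof}
Let $\mathbf Q$ be the expectation under $\E \la \cdot \ra$ reweighted by $e^{z^2/2}\Phi$. By \eqref{e.ibp} and Lemma~\ref{l.conc}, we have $\mathbf Q[e^{\theta \xi_B}] \le e^{(z^2 + \theta^2)/2}$ for all $\theta \in \R$. Jensen's inequality then gives $|\mathbf Q[\xi_B]| \le z$. A second application gives $\mathbf Q[e^{\lambda \xi_B}] \ge e^{-|\lambda| z}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.sync}]
Let $B$ be a block of level $j+1$, with halves $B_1$ and $B_2$. We write $Y := Y_{j,k}$, $Y' := Y_{j+1,k}$ and $p := Y - Y'$, and we may assume that $p > 0$. We set $u := a_j$ and $c := e^u - 1$, and define $z \ge 0$ by
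\[
e^{-z^2/2} = \E \la \frac{1}{1 + c W_{B_1}} \ra .
\]

\noindent\emph{Step 1.} We bound $z$ from below. We apply Lemma~\ref{l.shift} to the block $B_1$ with $\Phi = 1$, and then Lemma~\ref{l.tilt} with $\lambda = -1$. This gives $1 \ge e^{uY} e^{-(z+1)^2/2}$, that is,
\begin{equation}\label{e.zlow}
z \ge \sqrt{2uY} - 1.
\end{equation}

\noindent\emph{Step 2.} We condition on the sibling. Let $V := W_B/W_{B_2}$, the conditional Gibbs weight of $X_{B_1}$ given $X_{B_2}$. Let $\phi(w) := w/(1+cw)$, a concave function. Denoting by $y_1$ and $y_2$ the configurations on $B_1$ and $B_2$, we have
\begin{equation}\label{e.jensen}
\la \frac{1}{1 + cV} \ra = \sum_{y_1} \sum_{y_2} \mu_k(y_2)\, \phi\big(\mu_k(y_1 \mid y_2)\big) \le \sum_{y_1} \phi\big(\mu_k(y_1)\big) = \la \frac{1}{1 + cW_{B_1}} \ra .
\end{equation}

\noindent\emph{Step 3.} We bound $z$ from above, using the shift $\tau_{-u}$ on the block $B$. This shift turns $V$ into $Ve^{-u}/(1 - V + Ve^{-u})$, so that
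\[
\frac{1}{1 + c\, V \circ \tau_{-u}} = 1 - V + Ve^{-u} \ge 1 - V.
\]
The denominator in Lemma~\ref{l.shift} is now at most $1$. Moreover $u/a_{j+1} \le 1$, and $\E \la 1 - V \ra \ge \E \la W_{B_2} - W_B \ra = p$. By \eqref{e.jensen} and the two lemmas,
\[
e^{-z^2/2} \ge e^{-uY'} \exp\left( -\tfrac12 \big(\sqrt{2 \log(1/p)} + 1\big)^2 \right),
\]
and therefore $z \le \sqrt{2uY'} + \sqrt{2\log(1/p)} + 1$.

Let $d := \sqrt Y - \sqrt{Y'}$, and note that $p \ge d^2$. Comparing with \eqref{e.zlow}, we arrive at
\[
\sqrt{2 a_j}\, d \le 2 \sqrt{\log(1/d)} + 2 .
\]
If $a_j \le 1$ or $d \le a_j^{-1/2}$, there is nothing to prove. Otherwise, this inequality yields $d \le a_j^{-1/2}(\sqrt{\log a_j} + \sqrt 2)$, which suffices.
\end{proof}

\section{The glass phase}\label{s.glass}

We return to $a = \beta b$. Except in the proof of Proposition~\ref{p.none}, we assume from now on that $\sigma \in (0,1)$. The sequence $b_j$ then grows geometrically, so we can sum the bound of Proposition~\ref{p.sync}. For every $\eta \in (0,1/2)$, $\beta > 0$ and $j \le k$,
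\begin{equation}\label{e.sum}
0 \le \sqrt{Y_{j,k}} - \sqrt{Y_{k,k}} \le C (\beta b_j)^{-1/2 + \eta},
\end{equation}
where $C$ depends only on $\sigma$ and $\eta$. Sending $k$ and then $j$ to infinity, we see that
\begin{equation}\label{e.Y}
Y(\beta) := \lim_{k \to \infty} Y_{k,k} = \lim_{j \to \infty} Y_j(\beta)
\end{equation}
exists. The second convergence is locally uniform on $(0,\infty)$, so $Y$ is continuous.

\begin{proof}[Proof of Theorem~\ref{t.main}]
We prove the three statements in order.

\medskip
\noindent\emph{Step 1.} By \eqref{e.ibp}, the quantity $\beta(1 - Y_{0,k})$ is at most the expected maximum of two standard Gaussians, which is less than $1$. Together with \eqref{e.sum} for $j = 0$, this shows that $Y(\beta) > 0$ for large $\beta$. On the other hand, \eqref{e.YS} shows that
\begin{equation}\label{e.implies}
s(\beta) > 0 \quad \implies \quad Y(\beta) = 0.
\end{equation}
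Hence $\beta_c := \inf\{\beta : s(\beta) = 0\}$ is finite. Since $s$ is continuous and non-increasing with $s(0) = \log 2$, we have $\beta_c > 0$, and part (1) holds.

\medskip
\noindent\emph{Step 2.} By \eqref{e.implies} and continuity, $Y$ vanishes on $(0,\beta_c]$. For $0 < \beta_1 < \beta_2$, consider
\begin{equation}\label{e.D}
D(a) := \frac{F(\beta_1 a)}{\beta_1} - \frac{F(\beta_2 a)}{\beta_2}.
\end{equation}
This function is non-negative on $\cA$, because $\ell^p$ norms decrease with $p$. Using $(f(\beta)/\beta)' = -s(\beta)/\beta^2$ and \eqref{e.Yj}, we find
\begin{equation}\label{e.D2}
\begin{gathered}
D(b) = \int_{\beta_1}^{\beta_2} \frac{s(\beta)}{\beta^2}\, \mathrm d\beta, \\
\partial_{a_j} D(b) = 2^{-j} b_j \big[ \beta_1 (1 - Y_j(\beta_1)) - \beta_2 (1 - Y_j(\beta_2)) \big].
\end{gathered}
\end{equation}
Take $\beta_1 = \beta_c$ and $\beta_2 = \beta > \beta_c$. Then $D(b) = 0$, so $b$ minimizes $D$ and all the partial derivatives vanish there. Thus $\beta(1 - Y_j(\beta)) = \beta_c(1 - Y_j(\beta_c))$ for every $j$. Letting $j \to \infty$ and using $Y(\beta_c) = 0$, we obtain $\beta(1 - Y(\beta)) = \beta_c$. This is part (2).

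\medskip
\noindent\emph{Step 3.} Let $\beta > \beta_c$ and $\zeta := \beta_c/\beta$. Equality between replicas defines a random partition of the positive integers. Fix a partition of $\{1,\ldots,r\}$, and let $A$ be the event that $X^1,\ldots,X^r$ induce it. Let $i \le r$ belong to a class of size $r_i$, and let $B$ be the block of level $k$. Gaussian integration by parts gives
\[
\E \la \1_A\, g_B(X^i) \ra = \beta b_k\, \E \la \1_A \big( r_i - r \1_{\{X^{r+1} = X^i\}} \big) \ra .
\]
By Lemma~\ref{l.conc}, the left side is within $1$ of $\beta b_k (1 - Y_{k,k}) \E \la \1_A \ra$. Since $b_k \to \infty$ and $1 - Y_{k,k} \to \zeta$, it follows that
\[
\E \la \1_A \1_{\{X^{r+1} = X^i\}} \ra = \frac{r_i - \zeta}{r}\, \E \la \1_A \ra + o(1).
\]
By induction on $r$, the partition converges in law to that of the Chinese restaurant process with parameters $(\zeta,0)$. The ranked frequencies of the latter have law $\mathrm{PD}(\zeta)$, and convergence in law of exchangeable partitions is equivalent to that of their ranked frequencies; see \cite[Chapters~2--4]{Pit}. This proves part (3).
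\end{proof}

The function $D$ also gives a lower bound on the entropy near the transition.

\begin{proof}[Proof of the lower bound in \eqref{e.round}]
In \eqref{e.D}, take $\beta_1 = \beta_c - \delta$ and $\beta_2 = \beta_c$, with $\delta \le \beta_c/2$. Since $Y(\beta_c) = 0$, the bound \eqref{e.sum} gives $Y_j(\beta_c) \le C b_j^{-1+2\eta}$. We can therefore choose $j$ such that
\[
\beta_c Y_j(\beta_c) \le \delta/2 \qquad \text{and} \qquad b_j \le C \delta^{-1/(1-2\eta)}.
\]
By \eqref{e.D2}, we then have $\partial_{a_j} D(b) \le -2^{-j} b_j \delta/2$. Let $\mathbf e_j$ be the $j$-th coordinate vector. By \eqref{e.semi}, for every $u > 0$,
\[
0 \le D(b + u \mathbf e_j) \le D(b) - 2^{-j-1} b_j \delta u + 2^{-j-1} \beta_c u^2 .
\]
Optimizing over $u$ gives $D(b) \ge c\, 2^{-j} b_j^2 \delta^2$. Since $D(b) \le C \delta\, s(\beta_c - \delta)$ and $2^{-j} b_j^2 = b_j^{-2\sigma/(1-\sigma)}$, we conclude that
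\[
s(\beta_c - \delta) \ge c\, \delta^{1 + \frac{2\sigma}{(1-\sigma)(1-2\eta)}} .
\]
It remains to take $\eta$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.none}]
Let $X^{(i)}$ be $X$ with its $i$-th spin flipped, and let $\Delta_i := \beta H_k(X) - \beta H_k(X^{(i)})$. The entropy of $\mu_k$ is at least the sum over $i$ of the conditional entropy of spin $i$ given all the others, and this conditional entropy equals $\la \log(1 + e^{-\Delta_i}) \ra$. Only the blocks containing $i$ enter $\Delta_i$, so integration by parts gives $\E \la \Delta_i \ra \le M := 2\beta^2 \sum_j b_j^2$. This is finite for $\sigma > 1$, and Jensen's inequality yields $s(\beta) \ge \log(1 + e^{-M})$.
\end{proof}

\section{Entropy consumed by one level}\label{s.balance}

In this section, we follow the entropy as the top-level coupling is switched on. We assume throughout that $\beta \le \beta_c$, and we write $n := 2^k$ and $t_k := \beta^2 b_k^2$. For $k \ge 1$ and $t \in [0,t_k]$, let $\mathsf S(t)$ and $\mathsf Y(t)$ be the values of $S_k$ and $Y_{k,k}$ when $a_j = \beta b_j$ for $j < k$ and $a_k = \sqrt t$. Thus $\mathsf S(0) = 2S_{k-1}(\beta)$ and $\mathsf S(t_k) = S_k(\beta)$.

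\begin{lemma}[Entropy balance]\label{l.balance}
There exists $c > 0$, depending only on $\sigma$, such that
\[
0 \le \mathsf S'(t) + \tfrac12 \le 2n \exp\left( -c\, \mathsf S(t)^2/n \right).
\]
\end{lemma}

\begin{proof}
Let $\mu(x)$ be proportional to $e^{h_x}$, and view $\Ent(\mu)$ as a function of $h \in \R^{\Omega_k}$. Its derivative in $h_x$ is $-\mu(x)(\log \mu(x) + \Ent(\mu))$. Differentiating again and summing over $x$, we get
\[
\tfrac12 \Delta_h \Ent(\mu) = -\tfrac12 + \tfrac12 \sum_x \mu(x)^2 + \sum_x \mu(x)^2 \big( \log \mu(x) + \Ent(\mu) \big).
\]
By the heat equation, $\mathsf S'(t)$ is the expectation of this quantity. The last sum is the covariance of $\mu(X)$ and $\log \mu(X)$ under $\mu$, so it is non-negative. It is also at most $n \sum_x \mu(x)^2$. Hence $0 \le \mathsf S'(t) + \frac12 \le 2n \mathsf Y(t)$, and we conclude by \eqref{e.YS}.
\end{proof}

We draw two consequences. First, the sequence
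\[
\tilde s_k(\beta) := 2^{-k} S_k(\beta) - \frac{\beta^2}{2} \sum_{j > k} 2^{-\sigma j}
\]
satisfies
\begin{equation}\label{e.incr}
\tilde s_k(\beta) - \tilde s_{k-1}(\beta) = 2^{-k} \int_0^{t_k} \big( \mathsf S'(t) + \tfrac12 \big)\, \mathrm dt \ge 0,
\end{equation}
so it increases to $s(\beta)$. In particular,
\begin{equation}\label{e.Sc}
S_k(\beta_c) \le C b_k^2 .
\end{equation}
Second, fix $\gamma \in (1/2,1)$. For $k$ large enough, uniformly in $\beta \le \beta_c$, we have $\mathsf S'(t) \le -1/3$ whenever $\mathsf S(t) \ge n^\gamma$. So if $\mathsf S(t) \le n^\gamma$ at some time, then this remains true at all later times. It follows that
\begin{equation}\label{e.DR}
S_k \le \max\big( 2^{\gamma k},\ 2 S_{k-1} - t_k/3 \big).
\end{equation}
Iterating this with $\gamma = 3/4$, we obtain for all large $K$ that
\begin{equation}\label{e.sK}
s(\beta) \le \max\big( 2^{-K/4},\ 2^{-K} S_K(\beta) \big).
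\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.crit}, part (1)]
Since $\sigma < 1/2$, we can choose $\gamma \in (1/2, 1-\sigma)$. Fix $\beta_0 \in (0,\beta_c)$. There exists $k_0$ such that for all $k \ge k_0$ and $\beta \in [\beta_0,\beta_c]$, the preceding discussion applies and $t_{k+1}/3 \ge 2 \cdot 2^{\gamma k}$.

\medskip
\noindent\emph{Step 1.} We show that $\tilde s_k$ converges very fast. Let $\beta \in [\beta_0,\beta_c)$, and suppose that $\mathsf S(t) \le 2^{\gamma k}$ for some $k \ge k_0$ and $t \le t_k$. Then $S_k \le 2^{\gamma k}$, and by \eqref{e.DR} the corresponding bound holds at every later level. This would give $s(\beta) = 0$, which is false. Hence $\mathsf S(t) > 2^{\gamma k}$ for all such $k$ and $t$. Lemma~\ref{l.balance} and \eqref{e.incr} now yield
\begin{equation}\label{e.fast}
0 \le \tilde s_k(\beta) - \tilde s_{k-1}(\beta) \le 2 t_k \exp\big( -c\, 2^{(2\gamma - 1)k} \big).
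\end{equation}
By continuity, this also holds at $\beta_c$. Since $s(\beta_c) = 0$, we get $\tilde s_k(\beta_c) = o(2^{-k})$, which is \eqref{e.fss}.

\medskip
\noindent\emph{Step 2.} We pass to derivatives. The $m$-th derivative of $\log Z_k$ is bounded by $C_m \max_x |H_k(x)|^m$, whose expectation is at most $C_m 2^{mk}$. Hence each $C^m$ norm of $\tilde s_k$ on $[\beta_0,\beta_c]$ is bounded by a power of $2^k$. On this interval, we have the interpolation inequality
\[
\|v\|_{C^m} \le C \|v\|_{C^0}^{1/2} \|v\|_{C^{2m}}^{1/2}.
\]
By \eqref{e.fast}, the norm $\|\tilde s_k - \tilde s_{k-1}\|_{C^m}$ therefore decays faster than any power of $2^{-k}$. Thus $s$ is smooth on $[\beta_0,\beta_c]$, and since $S_k$ is non-increasing in $\beta$,
\[
s'(\beta_c-) = \tilde s_k'(\beta_c) + o(2^{-k}) \le -\beta_c\, \frac{2^{-\sigma k}}{2^\sigma - 1} + o(2^{-k}).
\]
The right side is negative for large $k$.
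\end{proof}

\section{Rounding of the transition}\label{s.round}

It remains to prove the upper bound in \eqref{e.round}. By \eqref{e.Sc}, the mean of $I$ at the critical point is at most of order $b_k^2 = 2^{(1-\sigma)k}$. For $\sigma > 1/2$, this is much smaller than the bound $2^{k/2}$ on its fluctuations given by Lemma~\ref{l.conc}. We will show that the fluctuations are in fact not much larger than $b_k^2$ either, so that the entropy responds slowly to a change of temperature. We set
\[
A_k(\beta) := b_k^2 + \max_{j \le k} S_j(\beta),
\]
and write $I_k$ for the variable $I$ in the system of level $k$.

\begin{proposition}[Second moment and growth of the entropy]\label{p.reverse}
Let $\eps > 0$. For all sufficiently large $K$, all $k \le K$ and all $\beta \in [\beta_c/2,\beta_c]$,
\[
\E \la I_k^2 \ra \le 2^{\eps K} A_k^2 \qquad \text{and} \qquad 2^{-K} S_K \le 2^{\eps K}\, 2^{-k} A_k .
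\]
\end{proposition}

Adding a level can greatly increase the total weight of the light configurations. A bound on the tail of $I$ would therefore not propagate from one level to the next. We propagate a bound on ratios of tail probabilities instead.

\subsection{The width of a probability measure}

Let $\mu$ be a probability measure with full support on a finite set $\Omega$. For $u \in \R$, we define
\[
T_\mu(u) := \sum_{x \in \Omega} \min\big(\mu(x), e^{-u}\big).
\]
This is the probability that $-\log \mu(X) + \mathcal E \ge u$, where $X$ has law $\mu$ and $\mathcal E$ is an independent standard exponential variable. We have $T_\mu(u) = 1$ for $u \le 0$, and $e^{-u} \le T_\mu(u) \le |\Omega| e^{-u}$ for $u \ge 0$. For $\eta > 0$, the \emph{width} $w_\eta(\mu)$ is the least $w \ge 0$ such that
\[
T_\mu(u + w) \le \eta\, T_\mu(u) \qquad \text{for every } u \ge 0.
\]
For $\eta < 1$, the definition gives
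\begin{equation}\label{e.w}
\log(1/\eta) \le w_\eta(\mu) \le \log(|\Omega|/\eta), \qquad w_{\eta^2}(\mu) \le 2 w_\eta(\mu).
\end{equation}
If $\eta \le 1/2$, then $T_\mu(i\, w_\eta(\mu)) \le 2^{-i}$ for every integer $i \ge 0$, so
\begin{equation}\label{e.wmom}
\Ent(\mu) \le 2 w_\eta(\mu), \qquad \sum_x \mu(x) \log^2 \mu(x) \le C w_\eta(\mu)^2 .
\end{equation}
The measure $\mu_k$ is built by taking a product and then adding independent energies. We examine these two operations in turn.

\begin{lemma}[Products]\label{l.prod}
Let $\eta \in (0,1)$, and let $\nu_1,\nu_2$ be two such measures. Set $w_i := w_\eta(\nu_i)$ and $r_i := \min(w_i, \Ent(\nu_i)/\eta)$. Then
\[
w_{3\eta}(\nu_1 \otimes \nu_2) \le \max(w_1,w_2) + \min(r_1,r_2).
\]
\end{lemma}

\begin{proof}
Let $J_i := -\log \nu_i(X_i)$, where $X_1,X_2$ are independent with laws $\nu_1,\nu_2$. Then $T := T_{\nu_1 \otimes \nu_2}$ is the tail function of $J_1 + J_2 + \mathcal E$. We write $w := \max(w_1,w_2)$, and assume by symmetry that $r := r_2 \le r_1$. By the definition of the width or by Markov's inequality, $\P(J_2 > r) \le \eta$.

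Let $u \ge 0$, and consider the event $J_1 + J_2 + \mathcal E \ge u + r + w$. Its intersection with $\{J_2 \le u + r\}$ has probability at most $\eta T(u+r) \le \eta T(u)$. To see this, condition on $J_2$ and use the definition of $w_1$ at the point $u + r - J_2 \ge 0$. The same bound holds for its intersection with $\{J_1 \le u+r\}$. What remains has probability at most $\P(J_1 > u)\, \P(J_2 > r) \le \eta T(u)$.
\end{proof}

\begin{lemma}[Independent energies]\label{l.noise}
Let $|\Omega| = 2^n$, $t > 0$, $\eta \in (0,1)$ and $\Lambda \ge 1$. Let $\mu'(x)$ be proportional to $\mu(x) e^{\sqrt t g(x)}$, where the $g(x)$ are independent standard Gaussians. With probability at least $1 - 2n e^{-\Lambda} - e^{-t/2}$,
\[
w_{67 \Lambda \eta}(\mu') \le w_\eta(\mu) + \sqrt{2t \log(1/\eta)} .
\]
\end{lemma}

\begin{proof}
We write $w := w_\eta(\mu)$, $\rho := \sqrt{2t\log(1/\eta)}$ and $w' := w + \rho$. We also set
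\[
p(x) := \mu(x) e^{\sqrt t g(x) - t/2}, \qquad Z := \sum_x p(x), \qquad N(u) := \sum_x \min\big(1, e^u p(x)\big),
\]
and $M(u) := \E N(u)$. With this notation,
\begin{equation}\label{e.TN}
T_{\mu'}(u + \log Z) = Z^{-1} e^{-u} N(u).
\end{equation}

\noindent\emph{Step 1.} We first treat the mean. Tilting the law of $g(x)$ by $e^{\sqrt t g(x) - t/2}$ shows that
\[
e^{-u} M(u) = \E\, T_\mu(y + \sqrt t G), \qquad y := u + t/2,
\]
where $G$ is a standard Gaussian. Suppose that $y \ge 0$. On the event $y + \rho + \sqrt t G \ge 0$, we have $T_\mu(y + w' + \sqrt t G) \le \eta T_\mu(y + \sqrt t G)$. The complementary event has probability at most $e^{-\rho^2/(2t)}\, \P(y + \sqrt t G < 0) \le \eta e^{-u} M(u)$. Therefore
\begin{equation}\label{e.M}
e^{-w'} M(u + w') \le 2 \eta M(u) \qquad \text{for every } u \ge -t/2 .
\end{equation}

\noindent\emph{Step 2.} We compare $N$ with $M$. Since $N(u)$ is a sum of independent variables with values in $[0,1]$, we have $\E e^{N(u)} \le e^{2M(u)}$ and $\E e^{-N(u)} \le e^{-M(u)/2}$. So $M(u)/2 - \Lambda \le N(u) \le 2M(u) + \Lambda$ outside of an event of probability $2e^{-\Lambda}$. We apply this at the $n$ points where $M$ takes the values $1,2,\ldots,2^{n-1}$. Both $N$ and $M$ are non-decreasing and bounded by $2^n$. Hence, with probability at least $1 - 2ne^{-\Lambda}$,
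\[
M(u)/4 - \Lambda \le N(u) \le 4M(u) + 3\Lambda \qquad \text{for every } u \in \R.
\]
By Markov's inequality, we also have $Z \le e^{t/2}$ with probability at least $1 - e^{-t/2}$.

On these two events, let $u \ge -\log Z$. Then $u \ge -t/2$ and $N(u) \ge 1$, so that $M(u) \le 8 \Lambda N(u)$. Using \eqref{e.M} and $e^{-w'} \le \eta$, we obtain
\[
e^{-w'} N(u + w') \le 8 \eta M(u) + 3 \Lambda \eta \le 67 \Lambda \eta\, N(u).
\]
In view of \eqref{e.TN}, this is the desired bound.
\end{proof}

\subsection{Iteration over the levels}

\begin{proof}[Proof of Proposition~\ref{p.reverse}]
We fix an integer $m \ge 4$ with $6/m < \eps$. In this proof, $L$ denotes a quantity bounded by a fixed power of $K$. The power depends only on $\sigma$ and $m$, and may change from line to line.

Let $\Lambda := K^2$, and let $k_0$ be the first level at which $\beta_c^2 b_k^2/4 \ge \Lambda$. Then $2^{k_0} \le L$, so both assertions are immediate for $k \le k_0$. We set $\Gamma := 201 \Lambda$. For $k_0 \le k \le K$, we define
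\[
\eta_k := \Gamma^{-2m + i_k}, \qquad w_k := w_{\eta_k}(\mu_k),
\]
where $i_k \in \{0,\ldots,m-1\}$ is the remainder of $k - k_0$ modulo $m$. Note that $1/L \le \eta_k \le 1/4$, and that $w_{k_0} \le L$ by \eqref{e.w}.

\medskip
\noindent\emph{Step 1.} We derive a recursion. Let $k_0 < k \le K$, and let $\nu_1,\nu_2$ be the two independent copies of $\mu_{k-1}$ from which $\mu_k$ is built. Let $w^{(i)} := w_{\eta_{k-1}}(\nu_i)$ and $r^{(i)} := \min(w^{(i)}, \Ent(\nu_i)/\eta_{k-1})$. Lemmas~\ref{l.prod} and~\ref{l.noise} bound the width of $\mu_k$ with parameter $\Gamma \eta_{k-1}$. This parameter equals $\eta_k$ if $i_k \ne 0$, and $\sqrt{\eta_k}$ if $i_k = 0$. We set $D_k := 1$ in the first case and $D_k := 2$ in the second. By \eqref{e.w},
\begin{equation}\label{e.rec}
w_k \le D_k \big[ \max(w^{(1)}, w^{(2)}) + \min(r^{(1)}, r^{(2)}) + L b_k \big],
\end{equation}
except on an event of probability at most $2^{K+1} e^{-K^2} + e^{-K^2/2}$. We always have $w_k \le 2^K + L$. So for large $K$ the exceptional event contributes at most $1$ to the $L^m$ norm of $w_k$, and we absorb this into the term $Lb_k$. The product of all the $D_k$ is at most $2^{K/m}$.

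\medskip
\noindent\emph{Step 2.} We bound $x_k := \|w_k\|_{L^m}$. The maximum in \eqref{e.rec} has $L^m$ norm at most $2^{1/m} x_{k-1}$. We bound the minimum by the geometric mean, and then use independence, H\"older's inequality and \eqref{e.wmom}. With $\theta := 1/(m-1)$, this gives
\[
\big\| \min(r^{(1)}, r^{(2)}) \big\|_{L^m} \le L \big\| \Ent(\mu_{k-1}) \big\|_{L^{m/2}} \le L\, S_{k-1}^{\theta}\, x_{k-1}^{1-\theta} .
\]
By Young's inequality, the right side is at most $(2^{2/m} - 2^{1/m}) x_{k-1} + L S_{k-1}$. Hence $x_k \le D_k (2^{2/m} x_{k-1} + L A_k)$. Since $A_k$ is non-decreasing in $k$, iterating yields
\begin{equation}\label{e.xk}
x_k \le L\, 2^{3K/m} A_k .
\end{equation}
By \eqref{e.wmom}, we get $\E \la I_k^2 \ra \le L\, 2^{6K/m} A_k^2$, which proves the first assertion.

\medskip
\noindent\emph{Step 3.} Since $r^{(i)} \le w^{(i)}$, the inequality \eqref{e.rec} also gives $\E w_j \le D_j (2 \E w_{j-1} + L b_j)$. We iterate this from level $k$ to level $K$, and use \eqref{e.wmom} and \eqref{e.xk}:
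\[
2^{-K} S_K \le 2 \cdot 2^{-K} \E w_K \le L\, 2^{K/m}\, 2^{-k} (x_k + b_k) \le L\, 2^{4K/m}\, 2^{-k} A_k .
\]
This proves the second assertion.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{e.round}]
Let $\kappa := \sigma/(1-\sigma)$ and $R := 4/(1-\sigma)$, and fix $\eps \in (0, 1/(2R))$. For small $\delta > 0$, we set $K := \lceil R \log_2(1/\delta) \rceil$, and we let $k$ be the largest integer such that $b_k^2 \le \delta^{-1 + 2R\eps}$. Then $k \le K$ and $2^{\eps K} \le 2\delta^{-R\eps}$.

For each $j$, we have $S_j'(\beta) = -\beta^{-1} \E \Var_{\mu_j}(I_j)$. By Proposition~\ref{p.reverse}, the Lipschitz function $A_k$ therefore satisfies $|A_k'| \le C \delta^{-R\eps} A_k^2$ almost everywhere on $[\beta_c/2,\beta_c]$. Integrating and using \eqref{e.Sc}, we get
\[
\frac{1}{A_k(\beta_c - \delta)} \ge \frac{c}{b_k^2} - C \delta^{1 - R\eps} \ge \frac{c}{2 b_k^2}
\]
for small $\delta$. We insert this into the second assertion of Proposition~\ref{p.reverse}, and apply \eqref{e.sK}. Since $2^{-k} b_k^2 = (b_k^2)^{-\kappa}$ and $2^{-K/4} \le \delta^\kappa$, we obtain
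\[
s(\beta_c - \delta) \le \max\big( 2^{-K/4},\ C \delta^{-R\eps}\, 2^{-k} b_k^2 \big) \le C \delta^{\kappa - (2\kappa + 1) R \eps}.
\]
As $\eps$ can be taken arbitrarily small, the proof of Theorem~\ref{t.crit} is complete.
\end{proof}

\end{document}
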